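\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\bPhi}{\mathbf{\Phi}}
\newcommand{\bx}{\mathbf{x}} \newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}} \newcommand{\br}{\mathbf{r}}
\newcommand{\bw}{\mathbf{w}} \newcommand{\bh}{\mathbf{h}}
\newcommand{\bz}{\mathbf{z}} \newcommand{\bu}{\mathbf{u}}
\newcommand{\bd}{\mathbf{d}} \newcommand{\be}{\mathbf{e}}
\newcommand{\cT}{\mathcal{T}} \newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}} \newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\SNR}{\mathrm{SNR}} \newcommand{\MAR}{\mathrm{MAR}}

\begin{document}

\title{Support Recovery with Orthogonal Matching Pursuit\\ under Noise: A Short Proof}
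\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Orthogonal matching pursuit (OMP) estimates the support of a $K$-sparse signal in $K$ greedy iterations. Wang showed that, under the restricted isometry property, the estimate is exact when the signal-to-noise ratio (SNR) is a large enough multiple of $K$, and has a small fraction of errors when the SNR is a large constant. We give short, self-contained proofs of both theorems. Exact recovery follows from one application of the Cauchy--Schwarz inequality. For approximate recovery, we move the noise into the coefficients and show that the residual energy is essentially bounded by the energy of the coefficients lying below the current largest correlation. A scalar induction then bounds the error rate by $\max\{10\delta_{2K}^{2/3},\,8/(\MAR\cdot\SNR)\}$, where $\delta_{2K}$ is the isometry constant and MAR is the minimum-to-average ratio of the signal. This implies Wang's bound and removes its dependence on the largest coefficient.
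\end{abstract}

\section{Introduction}

We study how much of the support $\cT$ of a sparse vector $\bx\in\mathbb{R}^n$ can be found from
\begin{equation}
\by=\bPhi\bx+\bv ,
\end{equation}
where $\bPhi\in\mathbb{R}^{m\times n}$ is a known matrix with columns $\phi_1,\dots,\phi_n$ and $\bv$ is an arbitrary noise vector. Throughout, $K=|\cT|\ge1$. Orthogonal matching pursuit (OMP)~\cite{pati}, recalled in Table~\ref{tab:omp}, returns a set $\cT^K$ of $K$ indices. Its error rate is
\[
\rho:=\frac{|\cT^K\setminus\cT|}{K}=\frac{|\cT\setminus\cT^K|}{K}.
\]

\begin{table}[h]
\centering
\caption{The OMP Algorithm (Ties Are Broken Arbitrarily)}\label{tab:omp}
\begin{tabular}{ll}
\hline
\textbf{Start} & $\cT^0=\emptyset$, $\bx^0=\mathbf{0}$, $\br^0=\by$.\\
\textbf{For} $k=1,\dots,K$ & choose $t^k\notin\cT^{k-1}$ maximizing $|\langle\phi_{t^k},\br^{k-1}\rangle|$, and put $\cT^k=\cT^{k-1}\cup\{t^k\}$;\\
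 & let $\bx^k$ minimize $\|\by-\bPhi\bu\|_2$ over all $\bu$ supported in $\cT^k$, and put $\br^k=\by-\bPhi\bx^k$.\\
\hline
\end{tabular}
\end{table}

Deterministic guarantees for OMP are commonly phrased through the restricted isometry property (RIP)~\cite{candes}. The isometry constant $\delta_L$ is the least $\delta\ge0$ such that
\[
(1-\delta)\|\bu\|_2^2\le\|\bPhi\bu\|_2^2\le(1+\delta)\|\bu\|_2^2
\]
whenever $\bu$ has at most $L$ nonzero entries. The signal and the noise are described, as in~\cite{wang}, by
\[
\SNR:=\frac{\|\bPhi\bx\|_2^2}{\|\bv\|_2^2},\qquad
\MAR:=\frac{K\min_{i\in\cT}x_i^2}{\|\bx\|_2^2},\qquad
\kappa:=\max_{i,j\in\cT}\frac{|x_i|}{|x_j|},
\]
with $\SNR=\infty$ if $\bv=\mathbf{0}$. Note that $\MAR\ge\kappa^{-2}$.

One group of results concerns exact recovery. Davenport and Wakin~\cite{davenport} gave a sufficient RIP condition in the absence of noise, and Mo~\cite{mo} found the sharp one, $\delta_{K+1}<1/\sqrt{K+1}$. In the noisy case, Wang~\cite[Theorem~3.1]{wang} proved that $\rho=0$ if
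\begin{equation}\label{eq:wang-exact}
\delta_{K+1}<\frac1{\sqrt K+1}\quad\text{and}\quad
\sqrt{\MAR\cdot\SNR}>\frac{2\sqrt K\,(1+\delta_{K+1})}{1-(\sqrt K+1)\delta_{K+1}} .
\end{equation}
Wen, Zhou, Wang, Tang and Mo~\cite{wen} then reached the sharp RIP threshold under noise by extending Mo's lemma to projected matrices. Their condition on the noise was refined in~\cite{liu}.

A second group concerns approximate recovery. Fletcher and Rangan~\cite{fletcher} asked what OMP can achieve when the SNR is bounded. Adapting a noise-free argument of Livshitz and Temlyakov~\cite{livshitz}, Wang~\cite[Theorem~4.1]{wang} answered that, for a constant $C$,
\begin{equation}\label{eq:wang-approx}
\SNR\ge\kappa^2\delta_{2K}^{-3/2}\quad\Longrightarrow\quad\rho\le C\kappa^2\delta_{2K}^{1/2}.
\end{equation}
He left open whether the dependence on the largest coefficient can be removed. Lu and Wang~\cite{lu} claim such a bound, starting from the main estimates of~\cite{wang}, but the last step of their argument is not valid (see Remark~\ref{rem:approx}).

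Our aim is a simpler proof of~\eqref{eq:wang-approx}. We also give one for~\eqref{eq:wang-exact}, so that both recovery guarantees of~\cite{wang} are covered. No earlier result on OMP is assumed. The contributions are the following.
\begin{enumerate}[i)]
\item We prove exact recovery under a condition weaker than~\eqref{eq:wang-exact}. The argument treats all iterations alike and needs no estimates for projected matrices.
\item We prove that $\rho\le\max\{10\delta_{2K}^{2/3},\,8/(\MAR\cdot\SNR)\}$, which gives~\eqref{eq:wang-approx} with $C=10$.
\end{enumerate}

Section~\ref{sec:pre} records two elementary facts. Sections~\ref{sec:exact} and~\ref{sec:approx}, which are independent of each other, treat exact and approximate recovery. Section~\ref{sec:con} concludes.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
From now on $\|\cdot\|$ is the Euclidean norm, and a prime denotes transposition. For an index set $\cS$, we write $\bu_\cS$ and $\bPhi_\cS$ for the entries of $\bu$ and the columns of $\bPhi$ indexed by $\cS$, and $\mathbf{1}_\cS$ for the indicator vector. The coordinate vectors are $\be_i$. The vector of correlations after $k$ iterations is
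\[
\bz^k:=\bPhi'\br^k .
\]

\subsection{Lemmas}
Both lemmas are standard.

\begin{lemma}\label{lem:rip}
If $\delta_{|\cU|}\le\delta$ and $\bh$ is supported in $\cU$, then $\|(\bPhi'\bPhi\bh-\bh)_\cU\|\le\delta\|\bh\|$. Also, $\|\bPhi_\cU'\bv\|\le\sqrt{1+\delta}\,\|\bv\|$.
\end{lemma}
\begin{IEEEproof}
The eigenvalues of the symmetric matrix $\bPhi_\cU'\bPhi_\cU$ lie in $[1-\delta,1+\delta]$.
\end{IEEEproof}

\begin{lemma}\label{lem:omp}
The vector $\bz^k$ vanishes on $\cT^k$. If $\delta_1<1$, then
\[
\|\br^k\|^2-\|\br^{k+1}\|^2\ge\frac{\|\bz^k\|_\infty^2}{1+\delta_1}.
\]
\end{lemma}
\begin{IEEEproof}
The first claim restates the normal equations for $\bx^k$. Hence the next column $\phi:=\phi_{t^{k+1}}$ satisfies $|\langle\phi,\br^k\rangle|=\|\bz^k\|_\infty$, and $\|\br^{k+1}\|^2\le\min_a\|\br^k-a\phi\|^2=\|\br^k\|^2-\|\bz^k\|_\infty^2/\|\phi\|^2$.
\end{IEEEproof}

\section{Exact Support Recovery via OMP under Noise}\label{sec:exact}

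\subsection{Main Results}

\begin{theorem}[Sufficient Condition]\label{thm:exact}
Let $\delta:=\delta_{K+1}<1/\sqrt{K+1}$. Then $\cT^K=\cT$ whenever
\begin{equation}\label{eq:exact}
\sqrt{\MAR\cdot\SNR}>\frac{\sqrt{2K}\,(1+\delta)}{1-\sqrt{K+1}\,\delta}.
\end{equation}
\end{theorem}

Since $\sqrt2<2$ and $\sqrt{K+1}<\sqrt K+1$, these hypotheses follow from~\eqref{eq:wang-exact}.

\begin{remark}\label{rem:nec}
The necessary condition in~\cite[Theorem~3.2]{wang} is established there by an instance with $\bPhi=\mathbf{I}$, $\MAR=1$ and $\SNR=K$ on which OMP can fail. Here is a variant of that example. Take $\bPhi=\mathbf{I}$, $\bx=\mathbf{1}_\cT$ and $\bv=a(\be_j-\be_i)$, where $i\in\cT$, $j\notin\cT$ and $1/2<a\le1$. OMP picks the $K$ largest entries of $\by$ and so misses $i$, while $\SNR=K/(2a^2)$. The choice $a=1/\sqrt2$ gives failure at $\SNR=K$. Letting $a\downarrow1/2$ shows that~\eqref{eq:exact} is sharp for $\delta=0$.
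\end{remark}

\subsection{Proof of Theorem~\ref{thm:exact}}
Suppose that $j:=t^{k+1}$, with $0\le k<K$, is the first index selected outside $\cT$. Put $\ell:=K-k$, $\cU:=\cT\cup\{j\}$, $\bh:=\bx-\bx^k$ and $\bd:=\bz^k-\bh$. The vector $\bh$ is supported in $\cT$ and $\bz^k=\bPhi'\bPhi\bh+\bPhi'\bv$, so Lemma~\ref{lem:rip} gives
\[
\|\bd_\cU\|\le\delta\|\bh\|+\sqrt{1+\delta}\,\|\bv\| .
\]
By Lemma~\ref{lem:omp}, $\bz^k_\cT$ has at most $\ell$ nonzero entries. By the choice of $j$, each has magnitude at most $|z^k_j|=|d_j|$. The triangle and Cauchy--Schwarz inequalities now give
\[
\|\bh\|\le\|\bz^k_\cT\|+\|\bd_\cT\|\le\sqrt\ell\,|d_j|+\|\bd_\cT\|\le\sqrt{\ell+1}\,\|\bd_\cU\| .
\]
As $\ell+1\le K+1$ and $\ell+1\le2\ell$, the two displays yield
\[
(1-\sqrt{K+1}\,\delta)\|\bh\|\le\sqrt{2\ell(1+\delta)}\,\|\bv\| .
\]
But $\bh$ agrees with $\bx$ on the $\ell$ indices of $\cT\setminus\cT^k$, so
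\[
\|\bh\|^2\ge\frac{\ell\,\MAR}{K}\|\bx\|^2\ge\frac{\ell\,\MAR}{K(1+\delta)}\|\bPhi\bx\|^2 .
\]
The last two displays contradict~\eqref{eq:exact}. \hfill$\blacksquare$

\section{Approximate Support Recovery via OMP under Noise}\label{sec:approx}

The next theorem holds for every sparsity level and every SNR.

\begin{theorem}\label{thm:approx}
The error rate of OMP after $K$ iterations satisfies
\begin{equation}\label{eq:approx}
\rho\le\max\left\{10\,\delta_{2K}^{2/3},\ \frac{8}{\MAR\cdot\SNR}\right\}.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:approx}
\
\begin{enumerate}[i)]
\item The second term is optimal up to its constant. Applying the perturbation of Remark~\ref{rem:nec} to $s$ disjoint pairs $(i,j)$ gives $\rho=s/K=1/(2a^2\,\SNR)$, with $\MAR=1$.
\item The first term cannot be omitted. Let $\bx=\mathbf{1}_\cT$, $\bv=\mathbf{0}$, $j\notin\cT$ and $\bPhi'\bPhi=\mathbf{I}+\delta K^{-1/2}(\bx\be_j'+\be_j\bx')$, where $K^{-1/2}<\delta<1$. Then $\delta_{2K}=\delta$ and $\bz^0=\bx+\delta\sqrt K\,\be_j$, so the first selection is wrong. In particular, the bound $\rho\le C(\delta_{2K})/(\MAR\cdot\SNR)$ reached in~\cite{lu} cannot hold. Its derivation ends by dropping a nonnegative term from an upper bound.
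\end{enumerate}
\end{remark}

\begin{corollary}[Wang's Theorem]\label{cor:wang}
If $\delta_{2K}<1$ and $\SNR\ge\kappa^2\delta_{2K}^{-3/2}$, then $\rho\le10\,\delta_{2K}^{2/3}\le10\,\kappa^2\delta_{2K}^{1/2}$.
\end{corollary}
\begin{IEEEproof}
Since $\MAR\ge\kappa^{-2}$, the second term in~\eqref{eq:approx} is at most $8\delta_{2K}^{3/2}$.
\end{IEEEproof}

From~\cite{livshitz,wang} we keep the plan of adding up the decrements in Lemma~\ref{lem:omp} and comparing the final residual with the missed coefficients. Most of the work in those papers goes into bounding each decrement by the $\lceil\delta_{2K}^{1/2}K\rceil$-th largest missed coefficient, or a similarly rounded one. This takes a sorting of the coefficients, a test vector, H\"older's inequality and a polarization estimate from~\cite{wangshim}. In~\cite{wang}, cross terms with the noise must also be controlled in each decrement and in the first and last residuals. None of these steps occurs below. One projection removes the noise from the iterations, and the order statistics are replaced by inequality~\eqref{eq:small}, which compares $\bz^k$ entry by entry with the coefficient error. Using correlations as a proxy for that error is familiar from~\cite{needell,davenport}. The sum $\sum_i\min\{w_i^2,\lambda\}$ that carries our induction is the ideal risk of Donoho and Johnstone~\cite{donoho}.

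\subsection{Proof of Theorem~\ref{thm:approx}}
Let OMP run for $N\ge1$ iterations; the theorem needs only $N=K$. Let $\tau\in(0,1)$ satisfy $\delta:=\delta_{K+N}\le\tau^{3/2}$, and put $\theta:=1-\tau$ and $\cU:=\cT\cup\cT^N$. Since $\delta\le\tau$,
\begin{equation}\label{eq:theta}
\theta\le1-\delta\quad\text{and}\quad1+\delta\le\theta^{-1}.
\end{equation}
Let $\bw$ be the vector supported in $\cU$ for which $\bPhi\bw$ is the orthogonal projection of $\by$ onto the range of $\bPhi_\cU$. Then $\bPhi(\bw-\bx)$ is the projection of $\bv$, so
\begin{equation}\label{eq:noise}
\theta\|\bw-\bx\|^2\le\|\bv\|^2 .
\end{equation}

\begin{proposition}\label{prop:main}
Let $E_k:=\theta^2\|\bPhi(\bw-\bx^k)\|^2$. For each $0\le k\le N$ there is a $\lambda\ge0$ such that
\begin{equation}\label{eq:inv}
E_k+\theta^5k\lambda\le\sum_i\min\{w_i^2,\lambda\}.
\end{equation}
\end{proposition}

\begin{IEEEproof}
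For $k<N$, put $\bh:=\bw-\bx^k$ and $\lambda_k:=\|\bz^k\|_\infty^2/\theta^2$. In the decomposition $\br^k=\bPhi\bh+(\by-\bPhi\bw)$, the last term is independent of $k$ and orthogonal to the columns of $\bPhi_\cU$. Hence $\bz^k_\cU=(\bPhi'\bPhi\bh)_\cU$ and, by Lemma~\ref{lem:omp} and~\eqref{eq:theta},
\begin{equation}\label{eq:drop}
E_k-E_{k+1}=\theta^2\bigl(\|\br^k\|^2-\|\br^{k+1}\|^2\bigr)\ge\theta^5\lambda_k .
\end{equation}

Let $\cS:=\cT^k\cup\{i:w_i^2>\lambda_k\}\subseteq\cU$. Every $i\in\cS$ satisfies $|z^k_i|\le\theta|h_i|$: either $i\in\cT^k$ and $z_i^k=0$, or $|h_i|=|w_i|>\|\bz^k\|_\infty/\theta$. Thus, by Lemma~\ref{lem:rip},
\[
\tau^2\|\bh_\cS\|^2\le\|(\bz^k-\bh)_\cU\|^2\le\tau^3\|\bh\|^2 .
\]
So at least a fraction $\theta$ of $\|\bh\|^2$ lies outside $\cS$, where $h_i=w_i$ and $w_i^2\le\lambda_k$. Therefore
\begin{equation}\label{eq:small}
E_k\le\theta\|\bh\|^2\le\sum_{i:\,w_i^2\le\lambda_k}w_i^2 .
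\end{equation}

We now use induction. For $k=0$, inequality~\eqref{eq:small} gives~\eqref{eq:inv} with $\lambda=\lambda_0$. Suppose that~\eqref{eq:inv} holds for some $k<N$ and some $\lambda$. If $\lambda>\lambda_k$, average~\eqref{eq:inv} and~\eqref{eq:small} with weights $\lambda_k/\lambda$ and $1-\lambda_k/\lambda$. The left side becomes $E_k+\theta^5k\lambda_k$. On the right, index $i$ contributes $w_i^2$ if $w_i^2\le\lambda_k$, and at most $\lambda_k$ otherwise. Thus~\eqref{eq:inv} also holds with $\lambda_k$ in place of $\lambda$, and we may assume $\lambda\le\lambda_k$. Then~\eqref{eq:drop} gives $E_{k+1}+\theta^5\lambda\le E_k$, so~\eqref{eq:inv} holds for $k+1$.
\end{IEEEproof}

To prove the theorem, suppose that $\rho>10\,\delta_{2K}^{2/3}$. Then we may take $N=K$ and $\tau=\rho/10\le1/10$. The sets $\cM:=\cT\setminus\cT^K$ of missed indices and $\cF:=\cT^K\setminus\cT$ of false ones each have $\rho K$ elements. Since $\bx^K$ vanishes on $\cM$, we have $E_K\ge\theta^3\|\bw_\cM\|^2$. Apply~\eqref{eq:inv} with $k=K$, and bound $\min\{w_i^2,\lambda\}$ by $w_i^2$ on $\cF$, by $(w_i^2+\lambda)/2$ on $\cM$, and by $\lambda$ on $\cT\cap\cT^K$:
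\[
\theta^3\|\bw_\cM\|^2+\theta^5K\lambda\le\|\bw_\cF\|^2+\tfrac12\|\bw_\cM\|^2+\bigl(1-\tfrac\rho2\bigr)K\lambda .
\]
Here $\theta^5\ge1-5\tau=1-\rho/2$ and $\theta^3\ge7/10$. It follows that
\[
\|\bw_\cM\|^2\le5\|\bw_\cF\|^2 .
\]
Since $\bx$ vanishes on $\cF$, the triangle and Cauchy--Schwarz inequalities give
\[
\|\bx_\cM\|\le\sqrt5\,\|(\bw-\bx)_\cF\|+\|(\bw-\bx)_\cM\|\le\sqrt6\,\|\bw-\bx\| .
\]
Finally, by~\eqref{eq:theta}, the definition of MAR, and~\eqref{eq:noise},
\[
\theta\rho\,\MAR\,\|\bPhi\bx\|^2\le\rho K\min_{i\in\cT}x_i^2\le\|\bx_\cM\|^2\le6\theta^{-1}\|\bv\|^2 .
\]
As $6/\theta^2\le6/0.81<8$, we obtain $\rho\le8/(\MAR\cdot\SNR)$. \hfill$\blacksquare$

\subsection{Number of Iterations in the Noise-Free Case}
Proposition~\ref{prop:main} also bounds the number of iterations needed to recover $\bx$ when there is no noise.

\begin{corollary}\label{cor:iter}
Let $\bv=\mathbf{0}$, $\tau\in(0,1)$ and $N:=\lceil K/(1-\tau)^5\rceil\le n$. If $\delta_{K+N}\le\tau^{3/2}$, then $\bx^N=\bx$.
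\end{corollary}
\begin{IEEEproof}
Now $\bw=\bx$, so the right side of~\eqref{eq:inv} is at most $K\lambda\le\theta^5N\lambda$. Hence $\theta^3\|\bx-\bx^N\|^2\le E_N\le0$.
\end{IEEEproof}

Thus $\lceil(1+\epsilon)K\rceil$ iterations recover every $K$-sparse signal once the isometry constant is small in terms of $\epsilon$ alone. Zhang~\cite{zhang} obtained such a uniform guarantee with $30K$ iterations, and Wang and Shim~\cite{wangshim} with $\lceil2.8K\rceil$. Livshitz and Temlyakov~\cite{livshitz} reached $\lceil(1+\epsilon)K\rceil$ for random signals and for signals with bounded $\kappa$.

\section{Conclusion}\label{sec:con}
We have derived both support recovery guarantees of~\cite{wang}, in stronger form, directly from the definitions of OMP and of the isometry constant. The approximate guarantee reduces to the scalar inequalities~\eqref{eq:drop} and~\eqref{eq:small}: a large correlation forces a large decrease of the residual, and a small correlation means that the residual is already small. Neither involves the largest coefficient, which is why $\kappa$ disappears. We do not know whether the exponent $2/3$ in Theorem~\ref{thm:approx} is the best possible.

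\end{document}
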